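\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\de}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{teo}{Theorem}
\newtheorem{defi}{Definition}

\begin{document}

\title{Evolutionary Robustness and Efficiency without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the replicator dynamics for the infinitely repeated prisoners' dilemma with discount factor $\de$ and probability of mistakes $1-p$. Dal B\'o and Pujals proved that symmetric strategies with a uniformly large basin of attraction are efficient, and asked whether symmetry is needed. We show that it is not: after any history, such a strategy spends only a bounded number of periods away from mutual cooperation unless new mistakes occur. Among uniformly strict equilibria this property is also sufficient. For all $\de$ and $p$ near one, with no relation between them, we find up to constant factors both the best bound on inefficiency in terms of the size of the basin and the largest possible size of a basin. The latter is $\min\{1,\sqrt{(1-\de)/(1-p)}\}$.
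\end{abstract}

\section{Introduction}

Repeated games between patient players have many equilibria, and one way to choose among them is to ask which ones survive the entry of other strategies. Dal B\'o and Pujals (2012) proposed a criterion of this kind for the prisoners' dilemma with mistakes. A strategy has a \emph{uniformly large basin of attraction} if it drives out every group of invaders below a fixed size, for discount factors $\de$ near one and probabilities of mistakes $1-p$ that are small relative to $1-\de$. They proved that such a strategy is efficient if it is symmetric, that is, if it ignores which player did what. For other strategies they obtained a bound that deteriorates with the degree of asymmetry, and they left open whether an inefficient strategy can meet the criterion.

We show that none can. If a strategy repels invasions of size $K$, then after every history its payoff against itself differs from that of mutual cooperation by at most a constant times
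\[
\frac{1-\de}{K}\left(1+\frac{\log(1-\de)}{\log(1-p)}\right).
\]
Nothing is assumed about symmetry, complexity, or the order in which $\de$ and $p$ approach one. The bound, including its logarithmic factor, is attained up to a constant at every $(\de,p)$ near $(1,1)$.

It follows that a strategy with a uniformly large basin has \emph{bounded punishments}: from any history, and absent new mistakes, the number of periods without mutual cooperation is at most a constant times $1/K$. For uniformly strict equilibria the converse also holds. We further identify exactly the paths of play that the criterion selects. They consist of mutual cooperation, apart from finitely many periods of mutual defection.

We also find how large a basin can be. The largest invasion that any strategy can repel is of order $\min\{1,\sqrt{(1-\de)/(1-p)}\}$. Basins of non-vanishing size therefore exist precisely when $1-p=O(1-\de)$, whereas the existence proofs of Dal B\'o and Pujals take $1-p=O((1-\de)^2)$. For a fixed small probability of mistakes, all basins collapse as the players become patient.

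The closest earlier work, besides Dal B\'o and Pujals (2012), is that of Fudenberg and Maskin (1990, 1993), surveyed in Maskin (2009). The qualitative conclusion that evolutionary stability with mistakes forces efficiency is theirs. They obtain it for strategies of finite complexity, with time-average payoffs in the first paper and with discounting and a uniform invasion barrier in the second.\footnote{For the unpublished 1993 paper we rely on the description given by Dal B\'o and Pujals.} The invader in our first theorem adapts their idea of signalling at the history where the incumbent does worst, which is a form of the secret handshake of Robson (1990). Our contribution there is a bound of optimal order for arbitrary strategies.

The square root in our last theorem is related to the rate $(1-\de)^{1/2}$ at which equilibrium payoffs approach efficiency under imperfect monitoring (H\"orner and Takahashi 2016; see Sugaya and Wolitzky 2023 for the joint role of monitoring and discounting). Those papers concern equilibrium payoffs and not invasions. Our constructions use promised payoffs as in Abreu, Pearce and Stacchetti (1990) and tangential transfers as in Fudenberg, Levine and Maskin (1994). One of them resembles the chip strategies whose rate of convergence is studied by Kawahara (2019).

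\section{Model and definitions}

The model is that of Dal B\'o and Pujals (2012).

\subsection{The repeated game with trembles}

In each period two players intend actions in $\{C,D\}$. Each intended action is implemented with probability $p<1$ and reversed otherwise, independently across players and periods. Stage payoffs are $u(D,C)=T$, $u(C,C)=R$, $u(D,D)=P$ and $u(C,D)=S$, where $T>R>P>S$ and $2R>T+S$. We choose units so that $T-S=1$, and write
\[
\e=1-p,\qquad r=1-\de,\qquad \la=\frac{\e}{r},\qquad m=1+\frac{\log r}{\log\e}.
\]

A history $h$ is a finite list of pairs of implemented actions, own action first. The opponent sees the mirror history $\hat h$, and $h$ is \emph{asymmetric} if $h\neq\hat h$. A strategy is any map from histories to $\{C,D\}$. We denote by $U_{\de,p}(\si,\si'/h)$ the expected average discounted payoff of $\si$ against $\si'$ from $h$ on, and omit $h$ when it is the null history. The \emph{0-tremble path} from $h$ is the play when no further mistakes occur.

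Let $T_p,R_p,P_p,S_p$ be the expected stage payoffs of the four \emph{intended} profiles, so that $|R_p-R|\leq2\e$. Put $\ga=\frac12\min\{T-R,R-P,P-S,2R-T-S\}\leq\frac16$. For $p$ near one,
\[
T_p-R_p,\quad R_p-P_p,\quad P_p-S_p,\quad 2R_p-T_p-S_p\quad\text{are all at least }\ga .
\]
Unless stated otherwise, constants depend only on the stage game. We write $X\lesssim Y$ if $X$ is at most a positive constant times $Y$. The phrase \emph{for $\de$ and $p$ near one} means that each exceeds a constant smaller than one. It imposes no relation between them.

It is convenient to measure total payoffs relative to cooperation. Let $v(a,a')\in[-1,1]$ be the expected stage payoff of the intended profile $(a,a')$ minus $R_p$, and let
\[
B(\si,\si'/h)=\frac{U_{\de,p}(\si,\si'/h)-R_p}{r}.
\]
This is the expected discounted sum of $v$, so $|B|\leq1/r$. Let $n(\si,\si'/h)$ be the expected discounted number of periods whose intended profile is not $(C,C)$. Since $v(C,C)=0$, and $v(a,a')+v(a',a)\leq-\ga$ for the other profiles,
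\begin{equation}\label{cone}
|B(\si,\si'/h)|\leq n(\si,\si'/h),\qquad B(\si,\si'/h)+B(\si',\si/\hat h)\leq-\ga\,n(\si,\si'/h).
\end{equation}
The incumbent strategy is always called $s$, and we abbreviate $b(h)=B(s,s/h)$ and $n(h)=n(s,s/h)$.

\subsection{Replicator dynamics and the size of a basin}

Suppose that invaders make up a share $x$ of the population and are distributed according to a finitely supported probability $\mu$ on strategies other than $s$. Extend $B$ bilinearly, and define the invaders' loss against $s$ and their gain against themselves:
\[
\cL(\mu)=B(s,s)-B(\mu,s),\qquad \cG(\mu)=B(\mu,\mu)-B(s,\mu).
\]
Under the replicator dynamics, each share grows at a rate equal to its payoff minus the average payoff. Summing over the invaders gives
\[
\dot x=r\,x(1-x)\,[\,x\cG(\mu)-(1-x)\cL(\mu)\,].
\]

\begin{defi}
The size $\ka(s)$ of the basin of $s$ at $(\de,p)$ is the largest $K\in[0,1]$ such that $x\cG(\mu)<(1-x)\cL(\mu)$ for all $0<x<K$ and all $\mu$. The size $\ka_1(s)$ against single invaders is defined in the same way, with $\mu$ concentrated on one strategy.
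\end{defi}

Clearly $\ka\leq\ka_1$. In any finite set of strategies, an invading share below $\ka(s)$ decreases strictly, and by compactness it tends to zero. With two strategies, a trajectory that starts where the inequality fails cannot reach $s$. Hence our upper bounds, which are all proved for $\ka_1$, apply to global as well as local basins. In this notation the criterion of Dal B\'o and Pujals reads as follows.

\begin{defi}\label{ulb}
A strategy $s$ has a uniformly large basin if there are $K>0$, $\de_0<1$ and an increasing function $p(\de)<1$ such that $\ka(s)\geq K$ whenever $\de_0<\de<1$ and $p(\de)<p<1$. If this holds for $\ka_1$, then $s$ has a uniformly large basin against single invaders.
\end{defi}

\subsection{Comparing payoffs}

For a strategy $s'$ and a history $h$, put
\begin{align*}
\cL_h&=b(h)+b(\hat h)-B(s',s/h)-B(s',s/\hat h),\\
\cG_h&=B(s',s'/h)+B(s',s'/\hat h)-B(s,s'/h)-B(s,s'/\hat h).
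\end{align*}

\begin{lem}\label{local}
Let $\ka_1(s)>0$. Then $B(\si,s/h)\leq b(h)$ for all $\si$ and $h$. If $h$ is asymmetric and $s'$ differs from $s$ only at $h$, $\hat h$ and their continuations, then $\ka_1(s)\,\cG_h\leq\cL_h$.
\end{lem}

\begin{proof}
Letting $x$ tend to $0$ and to $\ka_1(s)$ gives $\cL(s')\geq0$ and $\ka_1(s)\cG(s')\leq\cL(s')$ for every $s'$. Let $h$ have length $t$. Under $(s,s)$, the histories $h$ and $\hat h$ have the same probability $\pi>0$. If $s'$ follows $\si$ from $h$ on and $s$ elsewhere, then $\cL(s')=\de^t\pi[b(h)-B(\si,s/h)]$. This gives the first claim. In the second, $\cL(s')=\de^t\pi\cL_h$ and $\cG(s')=\de^t\pi\cG_h$.
\end{proof}

We say that a player \emph{departs} when she intends the action that $s$ does not prescribe. She \emph{is seen to deviate} when that action is implemented, and we write $\xi_i\in\{0,1\}$ for the indicator of this public event for player $i$. Thus $\xi_i=1$ has probability $1-\e$ if she departs, and $\e$ if she does not.

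When the players are numbered, histories are those of player 1, and we put $b_1(h)=b(h)$ and $b_2(h)=b(\hat h)$. Fix a pair of strategies, let $B_i(h)$ be the payoff of player $i$ from $h$, and let $h_t$ be the history $t$ periods later. If $v_{i,t}$ is her value of $v$ in period $t$, define the \emph{one-period effect}
\[
e_{i,t}=v_{i,t}+\de\,\EE[b_i(h_{t+1})\mid h_t]-b_i(h_t).
\]
It vanishes when nobody departs. Since $b_i$ is bounded, telescoping gives, for every stopping time $\tau\leq\infty$,
\begin{equation}\label{tele}
B_i(h)-b_i(h)=\EE\Big[\sum_{t<\tau}\de^te_{i,t}+\de^\tau\big(B_i(h_\tau)-b_i(h_\tau)\big)\Big].
\end{equation}
Let $\ell(h)$ be the loss from departing once at $h$ against $s$, which is minus the one-period effect on the departing player. Let $d(\si)$ be the expected discounted number of departures of $\si$ against $s$ from the null history. Note that $d(\si)>0$ if $\si\neq s$.

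\section{The cost of inefficiency}\label{sec:eff}

We first bound inefficiency at given values of $\de$ and $p$. The strategy may depend on both.

\begin{teo}\label{main}
There is a constant $c_1$ such that, for $\de$ and $p$ near one, every strategy $s$ with $\ka_1(s)>0$ satisfies, at every history $h$,
\[
\frac{|U_{\de,p}(s,s/h)-R_p|}{1-\de}\leq n(h)\leq\frac{c_1}{\ka_1(s)}\left(1+\frac{\log(1-\de)}{\log(1-p)}\right).
\]
\end{teo}

Without symmetry, the history that is worst for one player may be good for the other, so a simultaneous handshake can be expensive. We therefore let the players signal in turn. The badly placed player goes first, as she has almost nothing to lose. The other answers only after seeing the signal, which an incumbent hardly ever sends. What one player's misfortune gives to the other does not matter, because by (\ref{cone}) the sum of their payoffs is low.

\begin{proof}
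The first inequality is (\ref{cone}). Assume $\de p^2\geq\frac12$ and $\e\leq\frac1{16}$. Let $b_*=\inf_hb(h)$, which is at most $0$ by (\ref{cone}).

We begin by finding an asymmetric history near the infimum. Take $h'$ with $b(h')\leq b_*+1$. Let the player at $h'$ intend the action opposite to $s(\hat h')$ and follow $s$ afterwards. With probability $p^2$ nobody trembles and an asymmetric history $h$ results. By Lemma \ref{local},
$b_*+1\geq-1+\de b_*+\de p^2(b(h)-b_*)$. Hence $b(h)\leq b_*+4$.

Let $k$ be the least odd integer with $k\geq4m$, so that $k\leq6m$. The probability that a player trembles in a majority of $k$ given periods is at most
\[
2^k\e^{k/2}\leq\e^{k/4}\leq r.
\]
Define $s'$ to agree with $s$ except from $h$ and $\hat h$ on. Call the player at $h$ the leader and the other the follower. In the first $k$ periods the leader departs and the follower follows $s$. If the leader is seen to deviate in a majority of them, then in the next $k$ periods the follower departs and the leader follows $s$. If the follower too is seen to deviate in a majority, both intend $C$ for ever. If either test fails, both follow $s$ for ever.

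Let $\si$ depart for $k$ periods from $h$ and then follow $s$. Put $x_1=B(\si,s/h)$ and $x_2=B(s,\si/\hat h)$. Then
\begin{equation}\label{x1}
b_*-k\leq x_1\leq b(h)\leq b_*+4,
\end{equation}
and so, by (\ref{cone}),
\begin{equation}\label{x2}
x_1+x_2\leq-\ga|x_1|\leq\ga x_1\leq\ga b_*+1.
\end{equation}

An incumbent passes a test with probability at most $r$. Outside that event, a leader using $s'$ against $s$ behaves as $\si$, and a follower using $s'$ against $s$ behaves as $s$. An event of probability $r$ changes $B$ by at most $1$. Therefore
\begin{align*}
B(s',s/h)&\geq x_1-1,& B(s,s'/\hat h)&\leq x_2+1,\\
B(s',s/\hat h)&\geq b(\hat h)-1,& B(s,s'/h)&\leq b(h)+1.
\end{align*}
Two invaders pass both tests with probability at least $1-2r$, so each obtains at least $-2k-2$. With (\ref{x1}) and (\ref{x2}), this gives $\cL_h\leq k+6$ and
\[
\cG_h\geq-4k-6-(b(h)-x_1)-(x_1+x_2)\geq\ga|b_*|-5k-11.
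\]
Lemma \ref{local} now yields $\ga|b_*|\leq23k/\ka_1(s)$. By (\ref{cone}), $n\leq2|b_*|/\ga$ at every history, so we can take $c_1=276/\ga^2$.
\end{proof}

\subsection{Uniformly large basins and efficiency}

\begin{defi}
A strategy $s$ has punishments bounded by $N$ if, from every history, the 0-tremble path of $(s,s)$ contains at most $N$ periods other than $(C,C)$.
\end{defi}

\begin{teo}\label{bounded}
If $s$ has a uniformly large basin against single invaders, with constant $K$, then its punishments are bounded by $c_1/K$. In particular, $s$ is asymptotically efficient:
\[
\lim_{\de\to1}\lim_{p\to1}U_{\de,p}(s,s/h)=R\quad\text{for every history }h.
\]
\end{teo}

\begin{proof}
Fix $h$ and a large $\de$, and let $p\to1$ in Theorem \ref{main}. Since $m\to1$, we get $\sum\de^t\leq c_1/K$, where the sum is over the periods of the 0-tremble path other than $(C,C)$. Letting $\de\to1$ bounds the number of these periods. Finally, $|U_{\de,1}(s,s/h)-R|\leq(1-\de)c_1/K$.
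\end{proof}

This answers the question of Dal B\'o and Pujals. It removes the symmetry assumption from their Theorem 2 and the asymmetry term from their Theorem 3.

\subsection{The bound cannot be improved}

The factor $m$ in Theorem \ref{main} comes from the number of periods needed to tell a signal from a run of mistakes. The next result shows that no other way of invading can avoid it.

\begin{teo}\label{sharp}
For $\de$ and $p$ near one, there is a strategy $s$ with
\[
U_{\de,p}(s,s)=\frac{R_p+P_p}{2}\qquad\text{and}\qquad\ka(s)\gtrsim(1-\de)\left(1+\frac{\log(1-\de)}{\log(1-p)}\right).
\]
\end{teo}

The proof is in Section \ref{ap:sharp}. By Theorems \ref{main} and \ref{sharp}, the supremum over all strategies of $\ka(s)\,(R_p-U_{\de,p}(s,s))$ lies between two constant multiples of $(1-\de)m$.

\section{Necessary and sufficient conditions for a uniformly large basin}

We now turn to the converse. It rests on an estimate that treats all combinations of invaders at once.

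\begin{lem}\label{suff}
If $\ell(h)\geq\ell_0>0$ and $n(h)\leq N$ for all $h$, then $\ka(s)\geq\ell_0/(\ell_0+1+4N)$.
\end{lem}

\begin{proof}
Since $|b|\leq N$, one-period effects are at most $1+2N$ in absolute value. By (\ref{tele}),
\[
\cL(\si)\geq\ell_0\,d(\si),\qquad B(s,s)-B(s,\si)\leq(1+2N)\,d(\si).
\]
When $\si$ meets $\si'$, let $\tau$ be the first period in which either departs. Until then each faces the behavior of $s$, so $\EE\de^\tau\leq d(\si)+d(\si')$. The sum of their continuation payoffs at $\tau$ is at most $0$, so (\ref{tele}) gives
\[
B(\si,\si')+B(\si',\si)-2B(s,s)\leq2N\,(d(\si)+d(\si')).
\]
Averaging with respect to $\mu$, we obtain $\cG(\mu)\leq(1+4N)d(\mu)$ and $\cL(\mu)\geq\ell_0d(\mu)>0$.
\end{proof}

\begin{defi}
A strategy $s$ is uniformly strict if there are $\ell_0>0$, $\de_0<1$ and an increasing function $p(\de)<1$ such that $\ell(h)\geq\ell_0$ for all $h$, all $\de>\de_0$ and all $p>p(\de)$.
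\end{defi}

Every uniformly strict perfect public equilibrium in the sense of Dal B\'o and Pujals has this property.

\begin{teo}\label{iff}
For a uniformly strict strategy $s$, the following are equivalent:
\begin{enumerate}
\item $s$ has a uniformly large basin;
\item $s$ has a uniformly large basin against single invaders;
\item $s$ has bounded punishments.
\end{enumerate}
\end{teo}

\begin{proof}
The first property implies the second, and the second implies the third by Theorem \ref{bounded}. Suppose that punishments are bounded by $N$. Trembles cut the intended play of $(s,s)$ into initial segments of 0-tremble paths. A new segment starts after any given period with probability at most $2\e$. Hence
\begin{equation}\label{restart}
n(h)\leq N(1+2\la).
\end{equation}
For $p>(1+\de)/2$ this is at most $2N$, and Lemma \ref{suff} applies.
\end{proof}

By (\ref{cone}), the uniform efficiency assumed in Theorems 5 and 6 of Dal B\'o and Pujals implies bounded punishments. Their cross ratio and sufficiently responsive conditions can therefore be dropped.

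As an example, take the trigger strategy with states $0,\dots,L$, where $\ga L\geq3$. It cooperates only in state $0$. It moves to state $L$ when anyone is seen to deviate, and otherwise from $j$ to $\max\{j-1,0\}$. If $V_j$ is the value of $b$ in state $j$, then
\[
V_0-V_j=(R_p-P_p)\sum_{i=0}^{j-1}(\de p^2)^i.
\]
A departure lowers the probability that nobody is seen to deviate from $p^2$ to $\e p$. Thus $\ell\geq\ga$ in the states $j>0$, and $\ell\geq\de p(p-\e)(V_0-V_L)-1$ in state $0$. For fixed $L$, the latter exceeds $1$ for $\de$ and $p$ near one. By (\ref{restart}) and Lemma \ref{suff},
\begin{equation}\label{trigger}
\ka(s)\geq\frac{\ga}{\ga+1+4L(1+2\la)}.
\end{equation}

The next statement requires no strictness assumption.

\begin{cor}
A sequence of action profiles is the 0-tremble path, from the null history, of some strategy with a uniformly large basin playing against itself if and only if it consists of $(C,C)$ and finitely many $(D,D)$.
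\end{cor}

\begin{proof}
From the null history, two copies of $s$ choose equal actions as long as nobody trembles. Necessity then follows from Theorem \ref{bounded}.

Conversely, take such a sequence with $N$ periods of $(D,D)$, and take $L$ with $\ga L\geq N+3$. Let $s$ follow the sequence until someone is seen to deviate, and then enter the trigger strategy in state $L$. Its punishments are bounded, and the trigger states were treated above. Along the sequence, at $p=1$, we have $\ell\geq\ga(\de+\dots+\de^L)-N-1$, which exceeds $3/2$ for large $\de$. A tremble occurs by period $t$ with probability at most $2\e(t+1)$, so trembles change $\ell$ by at most $4\e/r^2$. Thus $s$ is uniformly strict with $p(\de)=1-(1-\de)^3$, and Theorem \ref{iff} applies.
\end{proof}

\section{Mistakes and the largest basin of attraction}\label{sec:size}

Definition \ref{ulb} allows mistakes to vanish arbitrarily fast as the players become patient. We now determine what can be achieved at each level of noise.

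\begin{teo}\label{size}
For $\de$ and $p$ near one,
\[
\min\left\{1,\sqrt{\frac{1-\de}{1-p}}\right\}\lesssim\sup_s\ka(s)\leq\sup_s\ka_1(s)\lesssim\min\left\{1,\sqrt{\frac{1-\de}{1-p}}\right\}.
\]
\end{teo}

The proof is in Sections \ref{ap:upper} and \ref{ap:lower}. A player makes about $\la$ mistakes over the horizon that matters to her. When $\la$ is large, a typical mistake can move continuation payoffs by only about $\la^{-1/2}$ times the total inefficiency. Invaders who wait for such typical periods can identify each other at that cost, and then remove the inefficiency. For the lower bound, we use a strategy that offsets the mistakes of the two players against each other and demands repayment only when the balance reaches the order of $\sqrt\la$.

\begin{cor}
Let $(\de_j,p_j)\to(1,1)$. There are strategies $s_j$ whose basins at $(\de_j,p_j)$ have sizes bounded away from zero if and only if $(1-p_j)/(1-\de_j)$ is bounded. In that case a single trigger strategy works for all large $j$.
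\end{cor}

This follows from Theorem \ref{size} and inequality (\ref{trigger}), disregarding finitely many $j$.

\section{Conclusions}

A uniformly large basin of attraction selects cooperation among all pure public strategies, symmetric or not. It limits the length of every punishment, and among uniformly strict equilibria that is all it requires. The criterion can be met exactly when the discounted number of mistakes stays bounded.

Two matters remain open. Our bounds have the right order, but we have not found the best constants. And we have not determined which strategies with bounded punishments that fail to be uniformly strict have a uniformly large basin.

\appendix
\section{Appendix. Proofs}

\subsection{Proof of Theorem \ref{sharp}: an inefficient strategy that is costly to invade}\label{ap:sharp}

We construct a strategy under which at most one player at a time can depart cheaply, and under which this possibility rarely passes from one player to the other. Put $\bar u=(R_p+P_p)/2$, $\rho=\ga/16$ and $G=r^{-1/4}$. For an intended profile, let $g\in\mathbb R^2$ be the vector of expected stage payoffs minus $(\bar u,\bar u)$. The four profiles give the four sign patterns, and $\ga/2\leq|g_i|\leq1$.

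\subsubsection{The strategy}

The state is a vector $w\in\mathbb R^2$ with Euclidean norm $|w|\leq\rho$, and initially $w=0$. Call player $i$ \emph{exempt} if $|w|\geq\rho/2$ and $|w_j|\leq\ga|w|/8$, where $j\neq i$. In that case $|w_i|\geq\frac34|w|\geq3\rho/8$ and $|w_j|<\rho/8$. At most one player is exempt.

If nobody is exempt, prescribe the profile whose $g$ has the signs of $w$, counting zero as positive. If $i$ is exempt, prescribe $D$ to her, and prescribe to the other player the action that gives $g_i$ the sign of $w_i$. In both cases $\langle w,g\rangle\geq\ga|w|/4$.

Define vectors $J_1,J_2$ as follows. If $i$ is exempt, $J_i=0$. Otherwise the $i$th coordinate of $J_i$ is $-G$. Its other coordinate is zero when $|w|<\rho/2$, and is chosen to make $J_i$ orthogonal to $w$ when $|w|\geq\rho/2$. Thus $|J_i|\leq8G/\ga$. The next state $w'$ is given by
\[
\de w'=w-rg+r(\xi_1-\e)J_1+r(\xi_2-\e)J_2.
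\]
If $|w|<\rho/2$, then $|w'|\leq\rho$ for small $r$. Otherwise $\langle w,g\rangle\geq2\rho^2$, and
\[
|\de w'|^2\leq\rho^2-4r\rho^2+O(r^{3/2})\leq\de^2\rho^2.
\]
So the state stays in the disc. The rule commutes with exchanging the players, so it defines a single strategy $s$. Since $w=rg+\de\,\EE w'$ and $w$ is bounded, the average continuation payoff of player $i$ is $\bar u+w_i$. In particular $U_{\de,p}(s,s)=\bar u$.

The one-period effect of a departure by $i$ is the change in stage payoffs plus $(1-2\e)J_i$. Call a departure \emph{light} if the player is exempt, and \emph{heavy} otherwise. A light departure does not affect the state, changes each payoff by at most $1$, and has $\ell\geq\ga$. A heavy departure has $\ell\geq G/2$ and changes the opponent's payoff by $O(G)$. By (\ref{tele}),
\begin{equation}\label{damage}
\cL(\si)\geq\ga\,d(\si),\qquad B(s,s)-B(s,\si)\lesssim\cL(\si).
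\end{equation}

\subsubsection{Two invaders against each other}

Let $k=1+\lfloor(m-1)/8\rfloor$. Then $k\geq m/9$, $\e^{-(k-1)}\leq r^{-1/8}$ and $k\lesssim r^{-1/8}$. Let players 1 and 2 use $\si$ and $\si'$. Let $\tau$ be the first period in which there is
\begin{itemize}
\item[(a)] a heavy departure; or, failing that,
\item[(b)] a light departure by a player whose opponent has departed before; or, failing that,
\item[(c)] the $k$th departure of a player.
\end{itemize}
Before $\tau$ there are fewer than $k$ departures, all light and all by the same player. We claim that
\begin{equation}\label{claim}
\EE\de^\tau\lesssim(\cL(\si)+\cL(\si'))/k.
\end{equation}

Consider (a), with player 1 departing. Player 2 has departed at most $k-1$ times before $\tau$. So the history $h_\tau$ is at most $\e^{-(k-1)}$ times as likely under $(\si,\si')$ as under $(\si,s)$. The expected discounted number of heavy departures of $\si$ against $s$ is at most $2\cL(\si)/G$. This case therefore contributes at most $2r^{1/8}\cL(\si)$.

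Consider (c), with player 1 departing. Player 2 has followed $s$, and the discounted number of departures of player 1 is at least $k\de^\tau$. This case contributes at most $d(\si)/k$.

Consider (b), with player 1 departing first, at a time $t_1<\tau$. Let
\[
\chi(w)=\big(\max\{|w_2|-\rho/4,\,0\}\big)^2.
\]
Then $\chi=0$ at $t_1$, when player 1 is exempt, and $\chi\geq(\rho/8)^2$ whenever player 2 is exempt. Before $\tau$ the state moves as under $(s,s)$, so $\EE w_2'=(w_2-rg_2)/\de$. If $|w_2|\geq\rho/8$, then $g_2$ has the sign of $w_2$ and $|g_2|\geq\rho$, so $|\EE w_2'|\leq|w_2|$ for small $r$. If $|w_2|<\rho/8$, then $|\EE w_2'|\leq\rho/4$. The derivative of $\chi$ in $w_2$ is 2-Lipschitz, so in both cases
\[
\EE\chi(w')\leq\chi(\EE w')+\operatorname{Var}(w_2')\leq\chi(w)+O(r^2G^2).
\]
Summing with discounting from $t_1$ to $\tau$, the conditional expectation of $\de^{\tau-t_1}$ times the value of $\chi$ at $\tau$ is $O(rG^2)=O(r^{1/2})$. This case therefore contributes $O(r^{1/2}d(\si))$.

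The same bounds hold with the players exchanged, which proves (\ref{claim}).

Now apply (\ref{tele}). The departures before $\tau$ are made against an opponent who has so far followed $s$, and the sum of continuation payoffs at $\tau$ is at most $0$. Hence
\[
B(\si,\si')+B(\si',\si)-2B(s,s)\leq2(d(\si)+d(\si'))+\frac2r\,\EE\de^\tau\lesssim\frac{\cL(\si)+\cL(\si')}{rk}.
\]
Averaging and using (\ref{damage}), we get $\cG(\mu)\lesssim\cL(\mu)/(rk)$ and $\cL(\mu)>0$. Since $rk\lesssim1$, it follows that $\ka(s)\gtrsim rk\geq rm/9$. \qed

\subsection{Proof of Theorem \ref{size}: the upper bound}\label{ap:upper}

Fix $s$ with $\ka_1(s)>0$, and assume $\de\geq\frac12$ and $\e\leq3^{-16}$. As $\ka_1\leq1$, we may suppose that $\la$ exceeds any given constant. Put
\[
\theta=A/\sqrt\la,\qquad k=\lceil16(1+\log\la)\rceil,\qquad t^*=\lceil1/r\rceil,
\]
where the constant $A\geq1$ is chosen in Lemma \ref{loud}. Since $t^*\geq\la$, we may suppose that $k\theta\leq1$ and $k\leq t^*/2$. Note also that $t^*\log(1/\de)\leq4$.

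\subsubsection{Quiet histories}

Define
\[
f_i=1-b_i-\frac2\ga(b_1+b_2),\qquad F=f_1+f_2.
\]
Then $f_i-1$ is the expected discounted sum, under $(s,s)$, of a flow $\phi_i$ that vanishes at $(C,C)$ and lies in $[1,1+4/\ga]$ at the other profiles. Given $h$, let $h^+$ be the next history. Under $(s,s)$, put $\bar f_i=\EE f_i(h^+)$ and $\bar f_i^{\,j}=\EE[f_i(h^+)\mid\xi_j=1]$. We have
\begin{equation}\label{super}
1+n\leq f_i\leq(1+4/\ga)(1+n),\qquad\phi_i+\de\bar f_i\leq f_i.
\end{equation}
Solving for $b_i$ shows that it is an affine function of $(f_1,f_2)$, with coefficients at most $1$ in absolute value.

Call $h$ \emph{quiet} if $|\bar f_i^{\,j}-\bar f_i|\leq\theta\bar f_i$ for all $i,j\in\{1,2\}$, and \emph{loud} otherwise.

\begin{lem}\label{quiet}
Let $h$ be quiet. If exactly one player departs at $h$, then $\EE f_i(h^+)\leq(1+\theta)\bar f_i$, and both one-period effects are at most $1+\theta F(h)$ in absolute value. If $s$ prescribes $C$ to some player at $h$, then $\theta F(h)\geq\ga$.
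\end{lem}

\begin{proof}
When $j$ departs, the law of $h^+$ is a convex combination of its law under $(s,s)$ and that law conditioned on $\xi_j=1$. So $\EE f_i(h^+)$ changes by at most $\theta\bar f_i$, and $\de\,\EE b_i(h^+)$ changes by at most $\theta F(h)$. Stage payoffs change by at most $1$. A departure from $C$ raises the player's stage payoff by at least $\ga$, and by Lemma \ref{local} it is not profitable.
\end{proof}

Let $\nu$ be the infimum of $F$ over asymmetric histories. Fix an asymmetric history $h^*$ with $F(h^*)\leq2\nu$, and count periods from $h^*$. All continuations of $h^*$ are asymmetric.

\begin{lem}\label{loud}
The constant $A$ can be chosen so that the following holds. Suppose that, from $h^*$, players depart only at quiet histories, one at a time, and at most $1/\theta$ times in all. Then, with probability at least $3/4$, at least half of the first $t^*$ periods are quiet.
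\end{lem}

\begin{proof}
The function $\psi(z)=z-1-\log z$ is convex and nonnegative. For $\theta\leq1$ it is at least $\theta^2/4$ when $|z-1|\geq\theta$. At a loud history, choose $i,j$ that violate quietness. By Jensen's inequality,
\[
\log\bar f_i-\EE\log f_i(h^+)=\EE\,\psi\big(f_i(h^+)/\bar f_i\big)\geq\e\,\psi\big(\bar f_i^{\,j}/\bar f_i\big)\geq\e\theta^2/4=A^2r/4.
\]
Let $\Psi=\log f_1+\log f_2$. By (\ref{super}), Lemma \ref{quiet} and concavity of the logarithm, in every period
\[
\EE\Psi(h^+)\leq\Psi(h)+2\log(1/\de)+2\theta\,\mathbf 1_{\{\text{departure}\}}-\frac{A^2r}{4}\,\mathbf 1_{\{\text{loud}\}}.
\]
By (\ref{super}) and the choice of $h^*$, the function $\Psi$ never falls more than a constant below $\Psi(h^*)$. Summing over the first $t^*$ periods, the expected number of loud ones is $O(t^*/A^2)$, with a constant independent of $A$. Choose $A$ to make it at most $t^*/8$, and apply Markov's inequality.
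\end{proof}

\begin{lem}\label{nu}
$\theta\nu\gtrsim1$.
\end{lem}

\begin{proof}
Under $(s,s)$, let $\tau$ be the first quiet period in which someone is prescribed $C$, or $t^*$ if that comes earlier. By (\ref{super}),
\[
2\nu\geq\EE\Big[\sum_{t<\tau}\de^t(\phi_1+\phi_2)+\de^\tau F(h_\tau)\Big].
\]
On the event in Lemma \ref{loud}, either $\tau<t^*$ and $F(h_\tau)\geq\ga/\theta$, or $(D,D)$ is prescribed at least $t^*/2$ times before $\tau$. Hence $2\nu\geq\frac34e^{-4}\min\{\ga/\theta,t^*\}$. Finally, $t^*\geq\la\geq1/\theta$.
\end{proof}

In particular, at continuations of $h^*$ the one-period effects in Lemma \ref{quiet} are $O(\theta F)$.

\subsubsection{A handshake in the quiet periods}

The invader $s'$ agrees with $s$ except from $h^*$ and its mirror history on. There it takes the role of player 1 or player 2, respectively, in the following procedure, which depends only on the public history.

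Each quiet period before $t^*$ is a \emph{round}, for as long as the procedure lasts. Player 1 is the sender in odd rounds, and player 2 in even rounds. The sender departs. The other player follows $s$, and so do both in loud periods. A round is a \emph{miss} if the sender is not seen to deviate. The procedure is abandoned after round $j$ if there have been more than $j/4$ misses. It is also abandoned at time $t^*$ if there have been fewer than $k$ rounds. In either case both players follow $s$ for ever. If $k$ rounds are completed without abandonment, both intend $C$ for ever. We then let $\tau\leq t^*$ be the first period after round $k$, and otherwise we put $\tau=\infty$.

\medskip
\noindent\emph{An invader against an incumbent.} The invader may have either role. Let $j_t$ be the number of rounds before period $t$. Let $q_t$ count those among them in which the incumbent was the designated sender and was seen to deviate. We claim that
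\[
Z_t=\de^tF(h_t)\,3^{-j_t}\e^{-q_t},
\]
stopped at $\tau$, is a supermartingale. Outside rounds this follows from (\ref{super}), and in the invader's rounds from Lemma \ref{quiet}. In a round of the incumbent, say player $i$, nobody departs, and quietness gives
\[
\de\,\EE[F(h^+)\e^{-\xi_i}]\leq\de\,(\bar f_1+\bar f_2+\bar f_1^{\,i}+\bar f_2^{\,i})\leq3F(h).
\]
This proves the claim.

If the procedure survives $j\geq4$ rounds, then $q_t\geq(j-1)/2-j/4\geq j/8$. Also $3^j\e^{j/8}\leq\e^{j/16}\leq3^{-j}$. Let $X_j$ be the value of $\de^tF(h_t)$ at the start of round $j+1$, or zero if that round does not take place. Optional stopping gives $\EE X_j\leq2\nu\,3^j$ for $j<4$, and $\EE X_j\leq2\nu\,3^{-j}$ for $j\geq4$. Hence the rounds contribute $O(\theta\nu)$ to (\ref{tele}). Similarly, since $F\geq\nu$,
\[
\EE\de^\tau\leq2\e^{k/16}\leq2\e/\la=2r.
\]
So the last term of (\ref{tele}) contributes at most $4$ in absolute value. By Lemma \ref{nu}, the payoff of each player $i$ is within $O(\theta\nu)$ of $b_i(h^*)$. In particular, $\cL_{h^*}\lesssim\theta\nu$.

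\medskip
\noindent\emph{Two invaders.} Each round is now a miss with probability $\e$, independently of the past. Abandonment because of misses has probability at most $\sum_{j\geq1}2^j\e^{j/4}\leq\frac14$. Abandonment at $t^*$ has probability at most $\frac14$, by Lemma \ref{loud} applied to the variant of $s'$ that returns to $s$ at $\tau$. Hence $\EE\de^\tau\geq e^{-4}/2$.

By Lemma \ref{quiet}, the process $\de^tF(h_t)(1+\theta)^{-j_t}$, stopped at $\tau$, is a supermartingale. Since $(1+\theta)^k\leq e$, the rounds contribute $O(k\theta\nu)$ to (\ref{tele}). At $\tau$ both invaders have continuation payoff $0$. By (\ref{cone}), (\ref{super}) and Lemma \ref{nu}, for large $\la$,
\[
-b_1(h_\tau)-b_2(h_\tau)\geq\ga\,n(h_\tau)\gtrsim\nu.
\]
So the sum of the invaders' payoffs exceeds $b_1(h^*)+b_2(h^*)$ by at least $c\nu-O(k\theta\nu)$, for a constant $c>0$.

Since $k\theta\to0$ as $\la\to\infty$, the two cases together give $\cG_{h^*}\gtrsim\nu$ for large $\la$. Lemma \ref{local} yields $\ka_1(s)\lesssim\theta\lesssim\la^{-1/2}$. \qed

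\subsection{Proof of Theorem \ref{size}: the lower bound}\label{ap:lower}

Put
\[
\alpha=\frac{T_p-S_p}{2},\qquad\beta=\frac{2R_p-T_p-S_p}{2},\qquad\eta=1-\frac\ga2,\qquad G=\frac{32}\ga.
\]
Then $\ga/2\leq\beta<\alpha\leq\frac12$. Since $\alpha-\beta=T_p-R_p\geq\ga$, we also have $\eta\alpha-\beta\geq\ga/2$. Let $M=M_0(1+\sqrt\la)$, where $M_0$ is a large constant. As $rM\leq2M_0\sqrt r$, taking $\de$ near one makes $rM$ as small as we wish, uniformly in $p$. We also take $\de\geq\frac12$, $\eta/\de\leq1-\ga/4$ and $\e\leq\ga/8$.

\subsubsection{The strategy}

The state $(y,z)$ stands for the promised payoffs $b_1=y-z$ and $b_2=-y-z$. It starts at $(0,M)$ and ranges over
\[
W=\Big\{(y,z):\ |y|\leq M,\quad z\leq3M,\quad\zeta:=z-\frac{y^2}{2M}\geq M\Big\}.
\]
There are three regimes.
\begin{enumerate}
\item If $|y|\leq\eta M$ and $z\leq2M$, prescribe $(C,C)$. With $\Delta=G(\xi_2-\xi_1)$, move to
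\[
y'=\frac y\de+\Delta,\qquad z'=\frac z\de+\frac{y\Delta}{\de M}+\frac{G^2}{2M}(\xi_1+\xi_2-2\e).
\]
\item If $|y|\leq\eta M$ and $z>2M$, prescribe $(D,D)$. Move to $y'=y/\de$ and $z'=(z-R_p+P_p)/\de$.
\item If $y>\eta M$, prescribe $(D,C)$. Move to $y'=(y-\pi\alpha)/\de$ and $z'=(z-\pi\beta)/\de$, where $\pi=\ga/4$ if $\xi_2=1$ and $\pi=(1-\e\ga/4)/(1-\e)$ if $\xi_2=0$. Thus $\ga/4\leq\pi\leq2$, and $\EE\pi=1$ when player 2 complies. If $y<-\eta M$, exchange the roles of the players.
\end{enumerate}
Exchanging the players replaces $y$ by $-y$ and preserves the rule, so the rule defines a single strategy $s$.

\subsubsection{The state remains in $W$}

In regime 1, for large $M_0$ and $\de$, we have $|y'|\leq(1-\ga/4)M+G\leq M$ and $z'\leq2M/\de+G+G^2/M\leq3M$. Since $\Delta^2\leq G^2(\xi_1+\xi_2)$,
\[
\zeta'\geq\frac z\de-\frac{y^2}{2\de^2M}-\frac{\e G^2}M=\frac\zeta\de-\frac{ry^2}{2\de^2M}-\frac{\e G^2}M\geq M+\frac{rM}2-\frac{\e G^2}M\geq M.
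\]
The last step uses $M^2\geq2\la G^2$.

In regime 2, $|y'|\leq M$. Also $z'\leq(3M-\ga)/\de\leq3M$ and $z'\geq2M-1\geq3M/2$, so $\zeta'\geq M$.

In regime 3, the numbers $\pi\alpha$ and $\pi\beta$ lie between $\ga^2/8$ and $1$. As $rM$ is small, $0\leq y'\leq M$ and $z'\leq3M$. Using $\de^{-2}-1\leq6r$,
\[
\zeta'\geq z-\pi\beta-\frac{(y-\pi\alpha)^2}{2M}-3rM\geq\zeta+\pi(\eta\alpha-\beta)-\frac1{2M}-3rM\geq\zeta.
\]

\subsubsection{Payoffs and incentives}

In each regime the promised payoffs satisfy $b_i=v_i+\de\,\EE b_i'$, where $v_i$ is player $i$'s value of $v$ at the prescribed profile. They are bounded, so they are the true continuation payoffs. By (\ref{cone}), $n\leq2z/\ga\leq6M/\ga$ at every history.

In regime 1, $b_i'$ is affine in $(\xi_1,\xi_2)$, and the coefficient of $\xi_i$ is at most $-G(1-|y|/(\de M))\leq-8$. Hence $\ell\geq8\de(1-2\e)-1\geq1$.

A player who is prescribed $D$, in regime 2 or 3, cannot affect the state. For her, $\ell\geq\ga$.

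Finally, player 2 in regime 3 has $\de b_2'=b_2+\pi(R_p-S_p)$. By departing she lowers $\EE\pi$ from $1$ to at most $\ga/4+2\e\leq\ga/2$. Therefore
\[
\ell\geq(1-\ga/2)(R_p-S_p)-(P_p-S_p)\geq\ga/2.
\]

So $\ell\geq\ga/2$ at every history. Lemma \ref{suff} gives $\ka(s)\gtrsim1/M\gtrsim\min\{1,\la^{-1/2}\}$. \qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Abreu, D., D. Pearce and E. Stacchetti (1990). Toward a theory of discounted repeated games with imperfect monitoring. \emph{Econometrica} 58, 1041--1063.
\item Dal B\'o, P. and E. R. Pujals (2012). The evolutionary robustness of forgiveness and cooperation. arXiv:1205.0958. Theorem numbers refer to the revised version.
\item Fudenberg, D., D. Levine and E. Maskin (1994). The folk theorem with imperfect public information. \emph{Econometrica} 62, 997--1039.
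\item Fudenberg, D. and E. Maskin (1990). Evolution and cooperation in noisy repeated games. \emph{American Economic Review} 80(2), 274--279.
\item Fudenberg, D. and E. Maskin (1993). Evolution and repeated games. Unpublished manuscript.
\item H\"orner, J. and S. Takahashi (2016). How fast do equilibrium payoff sets converge in repeated games? \emph{Journal of Economic Theory} 165, 332--359.
\item Kawahara, T. (2019). The chip strategies approximately achieve efficiency at the optimal rate. Working paper.
\item Maskin, E. (2009). Evolution, cooperation, and repeated games. In \emph{Games, Groups, and the Global Good}, Springer, 79--84.
\item Robson, A. J. (1990). Efficiency in evolutionary games: Darwin, Nash and the secret handshake. \emph{Journal of Theoretical Biology} 144, 379--396.
\item Sugaya, T. and A. Wolitzky (2023). Monitoring versus discounting in repeated games. \emph{Econometrica} 91.
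\end{list}

\end{document}
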